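\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\calP{\mathcal{P}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A Simpler Construction for Two-Point Shortest Path Queries\\ on Convex Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
A two-point query on the surface $\calP$ of an $n$-vertex convex polyhedron asks for a shortest path on $\calP$ between two given points. The main theorem of Wang [arXiv:2512.11299] states that $O(n^{6+\epsilon})$ preprocessing time and space suffice to find the length of the path in $O(\log n)$ time, and the path itself in additional time linear in its size. We give a simpler proof, which uses no cuttings and no general position assumption. We describe a star unfolding by $n$ rigid motions of the plane, and show that one sequence of $O(n^4)$ insertions and deletions of motions passes through all star unfoldings. A segment tree over this sequence answers the distance queries, and reporting the path needs no further search structure. The proof also accounts for a rotation that part of the star unfolding undergoes when the source crosses a ridge, which the earlier argument omits.
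\end{abstract}

\section{Introduction}
\label{sec:intro}

We are given a convex polyhedron with $n$ vertices, and $\calP$ is its surface. For $s,t\in\calP$, we write $\pi(s,t)$ for a shortest path on $\calP$ between them, $d(s,t)$ for its length, and $|\pi(s,t)|$ for its number of segments. The constant $\epsilon>0$ may be chosen as small as desired.

\paragraph{Two-point shortest path queries.}
The task is to preprocess $\calP$ so that $d(s,t)$ and $\pi(s,t)$ can be found quickly when both points are part of the query. Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS} (AAOS for short) compute $d(s,t)$ in $O(\log n)$ time after $O(n^{8+\epsilon})$ preprocessing. Wang~\cite{Wang25} lowers the preprocessing to $O(n^{6+\epsilon})$, and also reports the path in $O(|\pi(s,t)|)$ further time. That construction covers the faces with intersection-sensitive cuttings, builds a hierarchy of cuttings inside every cell, and tracks ``stable'' source images through the hierarchy. For reporting paths it adds sequence trees, pasting trees, and lowest common ancestor structures.

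\paragraph{Our result.}
We prove the same bounds (Theorem~\ref{theo:main}) without any of these tools. We cite only classical properties of ridge trees and star unfoldings, planar point location, and ray shooting in a convex polyhedron, all of which the earlier proof also needs. The other results of~\cite{Wang25}, on query points restricted to edges and on edge sequences, are not treated here.

\subsection{Related work}

For a fixed source, Sharir and Schorr~\cite{SS} introduced the ridge tree and computed it in $O(n^3\log n)$ time. The single-source problem was later solved in time $O(n^2\log n)$~\cite{Mount,MMP}, $O(n^2)$~\cite{CH}, and $O(n\log n)$~\cite{SchS}. Aronov and O'Rourke~\cite{AO} proved that the star unfolding does not overlap itself. Cook and Wenk~\cite{CW} studied how to maintain it while the source moves along an edge. For two-point queries among polygonal obstacles in the plane, see~\cite{CM,BMS,Wang26}. We know of no proof of the $O(n^{6+\epsilon})$ bound other than that of~\cite{Wang25}.

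\subsection{An overview of our approach}

As in~\cite{AAOS}, we divide $\calP$ into $O(n^4)$ ridge-free regions. Each region has a list of $n$ rigid motions $U_1,\ldots,U_n$. A query with $s$ in the region reduces to minimizing $|U_i(s)-t^*|$, where $t^*$ is an unfolded image of $t$. We then make three observations.

First, because the $U_i$ are rigid, the minimization can be linearized with six variables, where~\cite{AAOS,Wang25} use eight. A list can therefore be preprocessed in $O(n^{3+\epsilon})$ time.

Second, the regions can be toured so that only $O(1)$ motions change per region on average. Crossing a ridge changes at most $w$ motions, where the \emph{weight} $w$ is the number of vertices on the smaller side of the ridge in its tree. A weight can be linear in $n$. But where two ridges cross, the tour only needs to pay for the lighter one, and the lighter weights add up to $O(n^4)$ (Lemma~\ref{lem:cross}). This lemma is the main new step. A segment tree over the tour then costs $O(n^{2+\epsilon})$ per change.

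Third, the minimizing motion gives the direction in which the path leaves $t$. We report the path by walking straight in that direction.

The idea of sharing work between neighboring regions is due to Wang~\cite{Wang25}. So is the use, for this problem, of a constant number of levels with fan-out $n^{\epsilon}$. Our segment tree is close to the one-dimensional hierarchy in~\cite[Section~4]{Wang25}, and is an instance of the standard offline method for decomposable searching problems~\cite{BS,EO}. Charging the cells of an arrangement to their leftmost corners is also a standard device.

\paragraph{Outline.}
Section~\ref{sec:pre} states the known results that we use. Section~\ref{sec:review} recasts the AAOS reduction in terms of motions, and Section~\ref{sec:new} gives the new construction.

\section{Preliminaries}
\label{sec:pre}

The words \emph{vertex}, \emph{edge}, and \emph{face} always refer to $\calP$. As in~\cite{Wang25}, the faces are triangulated, and the segments of a path are counted with respect to these triangles. A query point is given together with a face containing it. We work in the real RAM with square roots.

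We identify the plane of each face, seen from outside, with $\bbC$. A \emph{motion} is an orientation-preserving isometry between such planes, that is, a map $z\mapsto az+c$ with $|a|=1$.

\paragraph{Shortest paths.}
A shortest path has no vertex in its interior, meets each face in at most one segment, and is straight when the faces along it are unfolded~\cite{SS}. If two shortest paths pass through the same two points, then exchanging their portions between these points gives shortest paths, which must again be straight. This has two familiar consequences.

\begin{fact}\label{fact:paths}
Two different shortest paths that start at the same point and end at vertices meet only at common endpoints. Two shortest paths that cross transversally at an interior point of both have no other common point.
\end{fact}

Take a shortest path from an interior point of a face $f$ to a vertex $v$, and unfold it into the plane of $f$. Its far endpoint is the \emph{image} of $v$ along that path.

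\paragraph{Ridge trees.}
For a vertex $v$, the \emph{ridge tree} $T_v$ is the closure of the set of points with more than one shortest path to $v$. Its \emph{nodes} are the vertices on it and its points of degree at least three. Its \emph{ridges} are the open arcs that remain when the nodes are removed.

\begin{fact}[\cite{SS,Mount,MMP,AAOS}; see also {\cite[Section~2.1]{OV}}]\label{fact:ridge}
For every vertex $v$, the following hold.
\begin{enumerate}
\item $T_v$ is a tree. It contains all vertices except $v$, and its leaves are vertices. In particular, it has fewer than $2n$ ridges.
\item Every ridge is a shortest path.
\item A point $z$ on a ridge has exactly two shortest paths to $v$. They leave $z$ on opposite sides of the ridge and do not meet $T_v$ again.
\item $T_v$ divides the interior of each face into convex polygons, on each of which the image of $v$ is constant. The tree and these images can be computed in $O(n^2\log n)$ time.
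\end{enumerate}
\end{fact}

The two paths in part~3 form a simple closed curve $L_v(z)$. The tree crosses this curve at $z$ and meets it nowhere else. Hence the two components of $T_v\setminus\{z\}$ lie on different sides of $L_v(z)$.

Removing all $n$ ridge trees from the interior of a face leaves open convex polygons. These are the \emph{ridge-free regions}, or simply \emph{regions}. A face contains $O(n^2)$ ridge segments, so a plane sweep in each face finds all regions in $O(n^5\log n)$ total time.

\paragraph{Star unfolding.}
For a point $s$ in a region, the shortest path to each vertex is unique. Cutting $\calP$ along these $n$ paths and flattening it gives the \emph{star unfolding} of $s$.

\begin{fact}[\cite{AO,AAOS}]\label{fact:star}
The star unfolding is a simple polygon $p_1s_1p_2s_2\cdots p_ns_n$, where the $p_i$ correspond to the vertices and the $s_i$ are copies of $s$. It is partitioned into the \emph{source triangles} $p_is_ip_{i+1}$ and the simple polygon $p_1p_2\cdots p_n$, called the \emph{kernel}. If a point $y$ of the unfolding corresponds to $t\in\calP$, then $d(s,t)=\min_i|s_i-y|$.
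\end{fact}

\paragraph{Search structures.}
A planar subdivision of size $N$ supports point location in $O(\log N)$ time after $O(N\log N)$ preprocessing~\cite{EGS}. We also use the ray-shooting structure that is used in~\cite{AAOS,Wang25}.

\begin{fact}[\cite{MS}]\label{fact:ray}
Fix $D\ge4$ and $\delta>0$. An intersection of $N$ halfspaces in $\bbR^D$ can be preprocessed in $O(N^{\lfloor D/2\rfloor+\delta})$ time and space so that, for a ray starting inside it, the first bounding hyperplane hit is found in $O(\log N)$ time.
\end{fact}

\section{Two-point shortest path queries}
\label{sec:twopoint}

\subsection{A review of the AAOS reduction}
\label{sec:review}

The reduction in this subsection is that of~\cite{AAOS}. We derive it in the form that we need.

\paragraph{Source lists.}
Let $s$ be any interior point of a face $f$. A \emph{cut system} at $s$ is a choice of one shortest path, or \emph{cut}, from $s$ to each vertex. Number the vertices $v_1,\ldots,v_n$ in the counterclockwise order of their cuts around $s$, with indices modulo $n$. Let $x_i$ be the image of $v_i$ along its cut. Let $\rho_i$ be the counterclockwise rotation about $x_i$ by the sum of the face angles at $v_i$. A \emph{source list} of the cut system is a cyclic list of motions $U_1,\ldots,U_n$ such that
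\begin{equation}\label{eq:rec}
U_i=U_{i-1}\circ\rho_i\qquad\text{for all } i .
\end{equation}

Every cut system has a source list. Indeed, by Fact~\ref{fact:paths}, cutting $\calP$ along the system gives a disk with no vertex in its interior. Unfold this disk into the plane, preserving orientation and allowing overlaps. Let $U_i$ be the motion that agrees with the unfolding near $s$ between the cuts to $v_i$ and $v_{i+1}$. The two banks of the cut to $v_i$ are then $U_{i-1}(\overline{sx_i})$ and $U_i(\overline{sx_i})$. They meet at the copy of $v_i$ and enclose the whole surface angle there, which gives~\eqref{eq:rec}.

By~\eqref{eq:rec}, one member of a source list determines the others. So the source lists of a cut system are exactly the lists $V\circ U_1,\ldots,V\circ U_n$, where $V$ is an arbitrary motion.

Now let $s$ range over a region $R$. The images $x_i$ are constant by Fact~\ref{fact:ridge}. Their directions from $s$ are always distinct by Fact~\ref{fact:paths}, so their cyclic order is constant too. Hence all points of $R$ have the same source lists, which we call the source lists of $R$. Each such list places the star unfolding of every $s\in R$ in the plane, with $s_i=U_i(s)$ and $p_i=U_i(x_i)$.

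\begin{lemma}\label{lem:region}
Let $R$ be a region with a source list $U_1,\ldots,U_n$. There are an open set $K\subset\calP$ and a map $t\mapsto t^*$ from $\calP$ to $\bbC$ such that, for all $s$ in the closure of $R$,
\begin{equation}\label{eq:dist}
d(s,t)=
\begin{cases}
|s-t^*| & \text{if } t\notin K,\\
\min_i|U_i(s)-t^*| & \text{if } t\in K.
\end{cases}
\end{equation}
After $O(n^2\log n)$ preprocessing, we can test whether $t\in K$ and compute $t^*$ in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Let $Q$ be the closed polygon $x_1x_2\cdots x_n$. For any $s\in R$, it is the union of the triangles $x_isx_{i+1}$ around $s$, and $U_i$ maps the $i$-th of them onto the $i$-th source triangle. In particular, $R$ lies in the interior of $Q$. Putting the source triangles back on the surface gives an embedding $\psi\colon Q\to\calP$ that is a local isometry in the interior of $Q$. It is the identity near $s$, and hence on all of $R$. A local isometry on a connected open set is determined by its values on any nonempty open subset, so $\psi$ does not depend on $s$.

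Let $K=\calP\setminus\psi(Q)$. This is the part of $\calP$ that unfolds to the interior of the kernel. Its unfolding does not depend on $s$ either, because $K$ is connected and the corners $p_i=U_i(x_i)$ are fixed. For $t\in K$, let $t^*$ be the corresponding point of the kernel. For $t\notin K$, let $t^*=\psi^{-1}(t)$.

Let $s\in R$. The second case of~\eqref{eq:dist} is Fact~\ref{fact:star}. The same fact shows that $p_i$, $s_i$, and $p_{i+1}$ lie in the closed Voronoi cell of $s_i$ among $s_1,\ldots,s_n$. By convexity, so does the whole source triangle, and this gives the first case. Both cases extend to the closure of $R$ by continuity.

For the preprocessing, fix one $s\in R$. The boundary of $K$ consists of the $n$ \emph{bases} $\psi(\overline{x_ix_{i+1}})$. An edge that crosses a base enters a source triangle, and must leave it through one of its two cuts. Each cut crosses each edge at most once, so a base has $O(n)$ crossings with edges. We trace it in $O(n)$ time, by walking straight from $s$ to its midpoint and then along it in both directions.

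The bases and the edges form a subdivision of size $O(n^2)$, which we triangulate. In the interior of each triangle, $t\mapsto t^*$ is a single motion. A graph search finds these motions: start with the identity at $s$, unfold from each triangle to its neighbors, and compose with $U_i$ on entering $K$ across the $i$-th base. A point on the boundary of several triangles uses an incident triangle of $K$ if it is in $K$, and one of $\psi(Q)$ otherwise. Finally, we build a point location structure in every face.
\end{proof}

\subsection{Our new solution}
\label{sec:new}

It remains to evaluate the minimum in~\eqref{eq:dist}.

\subsubsection{A preliminary solution}

\begin{lemma}\label{lem:six}
For any fixed $\delta>0$, a collection of $N$ motions can be preprocessed in $O(N^{3+\delta})$ time and space so that, given $s,y\in\bbC$, a motion $U$ minimizing $|U(s)-y|$ is found in $O(\log N)$ time.
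\end{lemma}

\begin{proof}
For $U(z)=az+c$ with $|a|=1$, we have
\[
|U(s)-y|^2-|s|^2-|y|^2=|c|^2+2\re(a\bar c\,s)-2\re(\bar c\,y)-2\re(a\,s\bar y).
\]
The right side is an affine function of $(s,y,s\bar y)\in\bbC^3=\bbR^6$, so its graph is a hyperplane in $\bbR^7$. We want the lowest of these $N$ hyperplanes over $(s,y,s\bar y)$. The point at height $-|s|^2-|y|^2-1$ is below all of them. Shoot a ray upward from this point, using Fact~\ref{fact:ray} with $D=7$.
\end{proof}

Applying Lemma~\ref{lem:six} separately to each of the $O(n^4)$ regions gives $O(n^{7+\epsilon})$ preprocessing. We save one more factor of $n$ by sharing motions between regions.

\subsubsection{A tour of the regions}

Removing a ridge $e$ splits its tree into two components, which together contain $n-1$ vertices. The \emph{weight} $w(e)$ is the smaller of the two vertex counts. It is at least $1$.

\begin{lemma}\label{lem:change}
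Let $z$ be an interior point of a face that is not a node of any ridge tree, and suppose that $z$ is on the boundary of two regions $R$ and $R'$. Any source list of $R$ can be turned into a source list of $R'$ by replacing at most $\sum_{e\ni z}w(e)$ motions, where the sum is over all ridges through $z$. This takes $O(n^2\log n)$ time.
\end{lemma}

\begin{proof}
As $s$ tends to $z$ within $R$, its cuts tend to a cut system at $z$ with the same images. The limit cuts have distinct directions, so the cyclic order is also the same. This system therefore has the same source lists as $R$. Likewise, $R'$ gives a cut system at $z$. The two systems can differ only in the cuts to vertices $v$ with $z\in T_v$. We switch these cuts one at a time.

Suppose that $z$ lies on the ridge $e$ of $T_v$, and we exchange one shortest path to $v$ for the other. Every other cut meets the loop $L_v(z)$ only at $z$, so it stays on the side that contains its vertex. One side contains $n-1-w(e)$ vertices. Their cuts are consecutive around $z$, both before and after the switch. The equations~\eqref{eq:rec} for these vertices are thus common to both systems, and they link $n-w(e)$ consecutive motions. Choose the new source list to agree with the old one in one of these motions. Then it agrees in all of them, so at most $w(e)$ motions are replaced.

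There are at most $n$ switches, and each new list is computed from~\eqref{eq:rec} in $O(n\log n)$ time.
\end{proof}

\paragraph{Remark.}
The weights cannot be ignored. Suppose that the cut to $v$ jumps over the vertices $a_1,\ldots,a_w$, and let $U$ be the motion just before the old cut. For $1\le j<w$, the motion between $a_j$ and $a_{j+1}$ changes from $U\rho_v\rho_{a_1}\cdots\rho_{a_j}$ to $U\rho_{a_1}\cdots\rho_{a_j}$. These copies of $s$ keep both their neighbors, yet they rotate by the curvature of $v$ relative to the copies on the other side of the loop. In~\cite[Section~3.2]{Wang25}, all copies that keep their neighbors are treated as fixed linear functions of $s$ in a common plane. That step does not hold as stated across a ridge of weight at least $2$, and $T_v$ has such a ridge whenever it has two nodes of degree at least three. The next lemma pays for these rotations.

\begin{lemma}\label{lem:cross}
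For any two vertices $u\ne v$,
\[
\sum\min\{w(e),w(e')\}\le4n^2,
\]
where the sum is over all pairs of ridges $e$ of $T_u$ and $e'$ of $T_v$ that cross transversally.
\end{lemma}

\begin{proof}
By Facts~\ref{fact:paths} and~\ref{fact:ridge}, the two ridges of such a pair have exactly one common point, which we call a \emph{crossing}. Root $T_u$ at $v$, and root $T_v$ at $u$. We use \emph{below} and \emph{above} for proper descendants and proper ancestors among the points of a tree.

We first claim that no point is below a crossing $z$ in both trees. Let $D_u$ be the open side of $L_u(z)$ that does not contain $v$, and let $D_v$ be the open side of $L_v(z)$ that does not contain $u$. The points below $z$ in $T_u$ lie in $D_u$, and those below $z$ in $T_v$ lie in $D_v$. By Fact~\ref{fact:paths}, the two loops meet only at $z$. Since $L_v(z)\setminus\{z\}$ is connected and contains $v$, it avoids $D_u$. So $D_u$ lies on a single side of $L_v(z)$. This is the side containing $u$, because $u$ is on the boundary of $D_u$. Hence $D_u\cap D_v=\emptyset$, which proves the claim.

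Next, let $z$ be the crossing of $e$ and $e'$. At least one of the following holds:
\begin{enumerate}
\item[(i)] no crossing on $e$ is above $z$ in $T_v$;
\item[(ii)] no crossing on $e'$ is below $z$ in $T_u$.
\end{enumerate}
Otherwise, there are a crossing $z_1\in e$ above $z$ in $T_v$ and a crossing $z_2\in e'$ below $z$ in $T_u$. Since $z_2\notin e$, it is below all of $e$ in $T_u$. Since $z_1\notin e'$, it is above all of $e'$ in $T_v$. Then $z_2$ is below $z_1$ in both trees, contrary to the claim.

Fix $e$. The crossings on $e$ that satisfy~(i) are pairwise incomparable in $T_v$, so the sets of vertices below them in $T_v$ are disjoint. At each of them, $w(e')$ is at most the size of that set. Together they contribute at most $n$ to the sum. In the same way, for fixed $e'$, the crossings on $e'$ that satisfy~(ii) are pairwise incomparable in $T_u$, and contribute at most $n$. The two trees have fewer than $4n$ ridges in total, and the bound follows.
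\end{proof}

An \emph{update} inserts a motion into a multiset or deletes one from it. The successive states of the multiset are its \emph{versions}.

\begin{lemma}\label{lem:tour}
There are $O(n^4)$ regions. In $O(n^6\log n)$ time we can compute a source list for every region, and a sequence of $O(n^4)$ updates starting from the empty multiset, such that each of these lists is a version and every version has at most $n$ motions.
\end{lemma}

\begin{proof}
We arrange the regions in a rooted forest. In each face, choose a vertical direction that is parallel to no ridge segment and no edge. Then every region has a unique leftmost corner.

A region is a \emph{root} if its leftmost corner is on the boundary of its face or is a node of some ridge tree. Each face contains $O(n^2)$ ridge segments, so $O(n^3)$ corners of regions lie on face boundaries. The trees have $O(n^2)$ nodes, of total degree $O(n^2)$. A tree that passes through one of these points without having a node there adds at most two corners at it, so $O(n^3)$ corners lie at nodes. Thus there are $O(n^3)$ roots.

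Let $z$ be any other leftmost corner. Near $z$, the ridges through $z$ lie along lines $\ell_1,\ldots,\ell_k$, numbered by increasing slope, with $k\ge2$. For $1\le j<k$, let $R_j$ be the region to the right of $z$ between $\ell_j$ and $\ell_{j+1}$. By convexity, these are exactly the regions with leftmost corner $z$. Let $R_0$ and $R_k$ be the regions directly below and directly above $z$. Both extend to the left of $z$.

Let $e^*$ be a heaviest ridge through $z$, and let $\ell_h$ be its line. For $1\le j<k$, the \emph{parent} of $R_j$ is $R_{j-1}$ if $j<h$, and $R_{j+1}$ if $j\ge h$. (If only two ridges pass through $z$, this is the neighbor across the lighter one.) Following parents from $R_j$ leads to $R_0$ or $R_k$, whose leftmost corner is strictly farther left. Hence there are no cycles.

Give each root an arbitrary source list. Derive the list of every other region from that of its parent by Lemma~\ref{lem:change}, applied at a point of their common side close to $z$ but different from it. The parent links at $z$ cross each line other than $\ell_h$ once, and do not cross $\ell_h$. So the number of motions they replace is at most the total weight of the ridges $e$ through $z$ that do not lie along $\ell_h$. Each such $e$ crosses $e^*$ transversally at $z$, belongs to a different tree, and satisfies $w(e)=\min\{w(e),w(e^*)\}$. By Lemma~\ref{lem:cross}, the sum of these weights over all $z$ is at most $\binom n2\cdot4n^2\le2n^4$. Each parent link contributes at least $1$ to this sum, so there are $O(n^4)$ regions.

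Now traverse each tree of the forest depth first. Insert the list of the root at the start and delete it at the end. When following a link in either direction, carry out its replacements, deletions first. This makes $O(n)\cdot O(n^3)+O(n^4)=O(n^4)$ updates. The running time is dominated by the $O(n^2\log n)$ time per region of Lemma~\ref{lem:change}.
\end{proof}

\subsubsection{Computing $\boldsymbol{d(s,t)}$}

\begin{lemma}\label{lem:versions}
Consider a sequence of $m\ge n$ updates, starting from the empty multiset, in which every version has at most $n$ motions. It can be preprocessed in $O(mn^{2+\epsilon})$ time and space so that, given a nonempty version and $s,y\in\bbC$, a motion $U$ of that version minimizing $|U(s)-y|$ is found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Let $\delta=\epsilon/2$ and $b=\lceil n^{\delta}\rceil$. Let $H$ be the least integer with $b^H\ge n$, so that $H=O(1)$. For each level $j=0,\ldots,H$, divide the versions, starting from the first, into \emph{blocks} of $b^j$ consecutive versions; the last block may be shorter. Each inserted motion is present during an interval of versions. Store it in the maximal blocks contained in this interval, and apply Lemma~\ref{lem:six} to the motions stored in each block.

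A version is the union of what is stored in the at most $H+1$ blocks containing it. We query these blocks and return the best answer, in $O(\log n)$ time.

An inserted motion is stored in at most $2b$ blocks on each level below $H$. Every block stores at most $n$ motions, and level $H$ has $O(m/n)$ blocks. So if block $I$ stores $N_I$ motions, then $\sum_IN_I=O(mb)$. The preprocessing cost is on the order of
\[
\sum_IN_I^{3+\delta}\le n^{2+\delta}\sum_IN_I=O(mn^{2+\epsilon}).\qedhere
\]
\end{proof}

\paragraph{The preprocessing.}
Compute the regions and build a point location structure on them in each face. Compute the lists and the updates of Lemma~\ref{lem:tour}, and record for each region a version equal to its list. Apply Lemma~\ref{lem:region} to every region with its list, in $O(n^6\log n)$ total time. Apply Lemma~\ref{lem:versions} with $m=O(n^4)$. The total time and space is $O(n^{6+\epsilon})$.

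\paragraph{The query.}
In the face of $s$, find a region $R$ whose closure contains $s$. Use the structure of Lemma~\ref{lem:region} for $R$ to compute $t^*$ and test whether $t\in K$. If $t\notin K$, set $q=s$. Otherwise, query the version of $R$ with $(s,t^*)$, and set $q=U(s)$ for the motion $U$ returned. By~\eqref{eq:dist}, we have $d(s,t)=|q-t^*|$. The query takes $O(\log n)$ time.

\subsubsection{Reporting $\boldsymbol{\pi(s,t)}$}

We store a shortest path between every two vertices, which takes $O(n^3\log n)$ time~\cite{MMP}. In all remaining queries we may assume that $s\ne t$ and, after exchanging the two points if necessary, that $t$ is not a vertex.

The surface is flat near $t$. The motion used to compute $t^*$ therefore identifies the vector $q-t^*$ with a direction on $\calP$ at $t$. Move from $t$ in this direction by a sufficiently small distance $\eta>0$, reaching a point $t'$. Then $t'$ falls under the same case of~\eqref{eq:dist} as $t$, and $(t')^*$ lies on $\overline{t^*q}$ at distance $\eta$ from $t^*$. If $t\in K$, this holds because $K$ is open. If $t\notin K$, it holds because the polygon $Q$ in the proof of Lemma~\ref{lem:region} contains $\overline{st^*}$ for every $s\in R$, and hence for every $s$ in the closure of $R$. In either case, \eqref{eq:dist} gives
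\[
d(s,t')\le|q-(t')^*|=d(s,t)-\eta .
\]

So some shortest path from $t$ to $s$ starts in this direction. As it is straight and has no vertex in its interior, it is determined by its initial direction and its length. We walk from $t$ in this direction for length $d(s,t)$, unfolding across each edge that we meet. The faces are triangles, so each segment is produced in $O(1)$ time.

\medskip
This completes the proof of the following theorem.

\begin{theorem}\label{theo:main}
For every fixed $\epsilon>0$, the surface $\calP$ of a convex polyhedron with $n$ vertices can be preprocessed in $O(n^{6+\epsilon})$ time and space so that, for any $s,t\in\calP$, the distance $d(s,t)$ is found in $O(\log n)$ time and a shortest path $\pi(s,t)$ is reported in $O(|\pi(s,t)|)$ further time.
\end{theorem}

\end{document}
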